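\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\He}{\mathbb H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Local uncertainty principles on $\He^n$]
{Local theorems of Chernoff and Ingham\\ on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the exact analogue of Chernoff's theorem, with vanishing at a single
point, for both the sublaplacian and the full Laplacian on the Heisenberg group.
The Carleman condition is needed only for local $L^1$ norms. We deduce Ingham's
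theorem, with the sharp decay condition, for functions vanishing on an open set.
On arbitrary stratified groups the local theorem holds for vanishing on an open
set, but not for vanishing at a point: we construct a nonzero harmonic function
on a group of step nine which vanishes to infinite order at the identity.
\end{abstract}

\maketitle

\section{Introduction}

A function and its Fourier transform cannot both be very small. Ingham \cite{I}
determined how fast the transform may decay when the function vanishes on an
interval, using the Denjoy--Carleman theorem. In several variables the part of
the latter is often played by the following result. We call a smooth function
\emph{flat} at a point if it vanishes there with all its partial derivatives.

\begin{thm}[Chernoff \cite{C}]\label{chernoff}
Suppose $f\in C^\infty(\R^n)$, all the iterates $\Delta^mf$ are square
integrable, and $\sum_{m\ge1}\|\Delta^mf\|_2^{-1/2m}=\infty$. If $f$ is flat at
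some point, then $f=0$.
\end{thm}

There are now versions of this theorem on symmetric spaces
\cite{BPR,BPR1,GMT,Sa} and on compact groups and manifolds \cite{BP1,BP2}.
On the Heisenberg group $\He^n=\C^n\times\R$ two operators are natural, the
sublaplacian $\cL$ and the full Laplacian $\Delta_\He=\cL-\partial_t^2$.
Bagchi, Ganguly, Sarkar and Thangavelu proved the analogue of
Theorem~\ref{chernoff} for $\cL$ when $f$ is a function of the Kor\'anyi norm
\cite{BGST1}, and later for the special Hermite operators on $\C^n$
\cite{BGST2}. For general functions on $\He^n$ the best result known to us is
the following.

\begin{thm}[Ganguly--Thangavelu \cite{GT}]\label{gt}
Suppose $f\in C^\infty(\He^n)$, all the iterates $\Delta_\He^mf$ are square
integrable, and $\sum_{m\ge1}\|\Delta_\He^mf\|_2^{-1/2m}=\infty$. If $f$ is zero
on a nonempty open set, then $f=0$.
\end{thm}

Whether flatness at one point suffices is left open in \cite{GT} for both
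operators. We prove that it does, and that no global hypothesis is needed.

A sequence $(M_m)_{m\ge0}$ of positive numbers is a \emph{Carleman sequence} if
$\sum_{m\ge1}M_m^{-1/2m}=\infty$. For a second order operator $\cD$ and an open
set $\Omega$, we write $f\in Q(\cD,\Omega)$ if $f\in C^\infty(\Omega)$ and every
point of $\Omega$ has a neighbourhood $B$ such that
\[
 \|\cD^mf\|_{L^1(B)}\le M_m\qquad(m\ge0)
\]
for some Carleman sequence. The sequence may depend on $B$, and we do not assume
that it is regular in any way.

\begin{thm}\label{main}
Let $\cD$ be $\cL$ or $\Delta_\He$, let $\Omega\subset\He^n$ be open and
connected, and let $f\in Q(\cD,\Omega)$. If $f$ is flat at one point of
$\Omega$, then $f=0$ on $\Omega$.
\end{thm}

In particular, Theorem~\ref{chernoff} holds on $\He^n$ for both operators, with
any $L^p$ norm, $1\le p\le\infty$. It is also enough that $f$ vanish on a set of
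positive measure, since $f$ is flat at the density points of such a set. The
Carleman condition is sharp (Remark~\ref{sharp}).

The main difficulty for $\cL$ can be seen on the functions
$f=\Phi(\frac14|z|^2-it)$ with $\Phi$ holomorphic in the right half-plane. Here
$\cL f=-n\Phi'$, so the hypothesis allows $\partial_t^mf$ to be of size $(2m)!$,
far beyond the Denjoy--Carleman range. For these functions uniqueness comes
instead from holomorphy in a half-plane, as in the theorems of Watson and
Korenblum \cite{K}. Our proof combines the two mechanisms.

We turn to Ingham's theorem. Let $\Theta$ be a nonnegative function on
$[0,\infty)$ decreasing to zero, and let $H(\lambda)$ be the scaled Hermite
operator. By \cite[Theorem 1.3]{BGST2}, a nonzero $f\in C_c(\He^n)$ with
\begin{equation}\label{decay}
 \hat f(\lambda)^*\hat f(\lambda)\le
 Ce^{-2\sqrt{H(\lambda)}\,\Theta(\sqrt{H(\lambda)})}\qquad(\lambda\ne0)
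\end{equation}
exists exactly when $\int_1^\infty\Theta(t)t^{-1}dt<\infty$. For functions that
merely vanish on an open set, \cite[Theorem 1.8]{GT} requires the extra factor
$e^{-2|\lambda|\Theta(|\lambda|)}$ in \eqref{decay}. The authors of \cite{BGST2}
expected this factor to be unnecessary, and we confirm this.

\begin{thm}\label{ingham}
Assume that $\int_1^\infty\Theta(t)t^{-1}dt=\infty$ and that $f\in L^1(\He^n)$
satisfies \eqref{decay}. If $f$ vanishes on a nonempty open set, then $f=0$. If
moreover $\Theta(t)\ge ct^{-1/2}$ for $t\ge1$, then $f$ is smooth, and flatness
at one point already implies $f=0$.
\end{thm}

The same factor can be removed from the result on spectral projections,
\cite[Theorem 1.9]{GT}. The projections $f_{k,\lambda}$ are defined in
Section~2.1.

\begin{thm}\label{proj}
Assume that $\int_1^\infty\Theta(t)t^{-1}dt=\infty$. Let $V\subset\C^n$ be an
open ball, and let $f\in L^1(\He^n)$ satisfy, for all $k\in\N$ and
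$\lambda\neq0$,
\begin{equation}\label{projdecay}
 \sup_{z\in V}|f_{k,\lambda}(z)|\le C(k+1)^{n-1}e^{-\sigma\Theta(\sigma)},
 \qquad\sigma=\sqrt{(2k+n)|\lambda|}.
\end{equation}
If $f$ vanishes on a nonempty open subset of $V\times\R$, then $f=0$ on $\He^n$.
If moreover $\Theta(t)\ge ct^{-1/2}$ for $t\ge1$, then $f$ is smooth on
$V\times\R$, and flatness at one point there already implies $f=0$.
\end{thm}

One would like Theorem~\ref{main} to hold for every sublaplacian on every
stratified (Carnot) group. The special case $\cL f=0$ is the question of strong
unique continuation for harmonic functions on Carnot groups, stated as open by
Garofalo and Rotz \cite{GR}. The answer is negative, although the version with
open sets is true.

\begin{thm}\label{carnot}
{\rm(a)} Let $\cL$ be a sublaplacian on a stratified group and let $\Omega$ be
open and connected. If $f\in Q(\cL,\Omega)$ vanishes on a nonempty open set,
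then $f=0$.

{\rm(b)} There are a stratified group $G$ of step $9$ and dimension $13$, a
sublaplacian $\cL$ on $G$, and a nonzero $f\in C^\infty(G)$ with $\cL f=0$ which
is flat at the identity.
\end{thm}

Section 2 contains the preliminaries. In Section 3 we prove a uniqueness theorem
for Laguerre expansions and deduce Theorem~\ref{main}. Theorems~\ref{ingham} and
\ref{proj} are proved in Section 4, and Theorem~\ref{carnot} in Section 5.
The letters $C,c$ denote positive constants that may change from line to line.

\section{Preliminaries}

\subsection{Fourier transform and spectral projections}
We use the conventions of \cite{GT,T}. The group law is
$(z,t)(w,s)=(z+w,t+s+\frac12\Im z\cdot\bar w)$, and
\[
 \cL=-\Delta_{\C^n}-\tfrac14|z|^2\partial_t^2+\partial_\vartheta\partial_t,
\]
where $\partial_\vartheta$ generates the rotations $z\mapsto e^{i\vartheta}z$.
Let $\pi_\lambda$ be the Schr\"odinger representations and
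$\hat f(\lambda)=\int f\,\pi_\lambda$. We have
$H(\lambda)=\sum_k(2k+n)|\lambda|P_k(\lambda)$, where $P_k(\lambda)$ is a
projection of rank $\binom{k+n-1}{k}$. For $f\in L^1(\He^n)$ put
\begin{equation}\label{fk}
 f_{k,\lambda}(z)=\operatorname{tr}\big(\pi_\lambda(z,0)^*\hat f(\lambda)
 P_k(\lambda)\big).
\end{equation}
This is the twisted convolution $f^\lambda*_\lambda\varphi^{n-1}_{k,\lambda}(z)$
of \cite{GT}. It is continuous in $(\lambda,z)$ and real analytic in $z$, and
$e^{-i\lambda t}f_{k,\lambda}(z)$ is an eigenfunction of $\cL$ with eigenvalue
$(2k+n)|\lambda|$. For $\tau>0$ the inversion formula gives
\begin{equation}\label{inv}
 e^{-\tau\cL}f(z,t)=(2\pi)^{-n-1}\int_\R\sum_{k\ge0}
 e^{-\tau(2k+n)|\lambda|}e^{-i\lambda t}f_{k,\lambda}(z)\,|\lambda|^n\,d\lambda .
\end{equation}

\subsection{Spherical harmonics and Laguerre expansions}
Write $\cD=\cL-\kappa\partial_t^2$ with $\kappa\in\{0,1\}$. As in \cite{BGST2},
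we separate variables by means of bigraded spherical harmonics. Let $P$ be a
solid harmonic of bidegree $(p,q)$, and put $\nu=n+p+q$ and $y=|z|^2/4$. Then
\[
 \cD\big(Pg(y,t)\big)=P\cdot\big(-y\partial_y^2-\nu\partial_y
 -(y+\kappa)\partial_t^2+i(p-q)\partial_t\big)g .
\]
Consider the Laguerre functions
\[
 \ell_k(x)=\ell_k^\nu(x)=e^{-x}\frac{L_k^{\nu-1}(2x)}{L_k^{\nu-1}(0)}
 =e^{-x}\sum_{j=0}^k\frac{(-k)_j}{j!\,(\nu)_j}(2x)^j .
\]
The function $\phi(y)=\ell_k(|\lambda|y)$ solves
\begin{equation}\label{ode}
 y\phi''+\nu\phi'=(\lambda^2y-E)\phi,\qquad\phi(0)=1,\qquad E=(2k+\nu)|\lambda|.
\end{equation}
Hence $Pe^{i\lambda t}\phi(y)$ is an eigenfunction of $\cD$ with eigenvalue
\begin{equation}\label{sigma}
 \sigma^2=E-(p-q)\lambda+\kappa\lambda^2\ \ge\ (2k+1)|\lambda|+\kappa\lambda^2 .
\end{equation}
Here and in Section 3, $\sigma=\sigma(\lambda,k)>0$ is defined by \eqref{sigma}.
For all $m\ge0$,
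\begin{align}
 |\phi^{(m)}(y)|&\le\sigma^{2m} &&(y\ge0),\label{real}\\
 |\phi^{(m)}(y)|&\le\sigma^{2m}e^{2\sigma\sqrt{|y|}-|\lambda|\Re y}
 &&(y\in\C).\label{cplx}
\end{align}
The first bound follows from the classical inequality $|\ell_k^\nu|\le1$ on
$[0,\infty)$, valid for $\nu\ge1$, and the identity
$(\ell_k^\nu)'=-\ell_k^\nu-\frac{2k}{\nu}\ell_{k-1}^{\nu+1}$. The second follows
from Leibniz's rule, since $|(-k)_j|\le k^j$, $(\nu)_j\ge j!$ and
$\sum_j x^j/j!^2\le e^{2\sqrt x}$.

For $F\in C^\infty_c(\He^n)$ let
\[
 F_P(y,t)=r^{-p-q}\int_{|\zeta|=1}F(r\zeta,t)\overline{P(\zeta)}\,d\zeta,
 \qquad y=r^2/4 .
\]
On the sphere, $P$ is orthogonal to polynomials of degree less than $p+q$. Hence
on any cylinder $\{|z|\le r_0,\ |t|\le t_0\}$ the function $F_P$ is bounded by a
constant times the $C^{p+q}$ norm of $F$ on that cylinder.

The functions $\ell_k(|\lambda|\,\cdot)$ form an orthogonal basis of
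$L^2(\R^+,y^{\nu-1}dy)$, with squared norms
$\Gamma(\nu)(2|\lambda|)^{-\nu}\binom{k+\nu-1}{k}^{-1}$. Taking the Fourier
transform of $F_P$ in $t$ and expanding in this basis, we obtain a measure
$d\mu=c_k(\lambda)\,d\lambda$ on $\R^*\times\N$ such that
\begin{equation}\label{W}
 \big(\cos(s\sqrt\cD)F\big)_P(y,t)=W_\mu(s,y,t):=
 \int\cos(s\sigma)\,e^{i\lambda t}\ell_k(|\lambda|y)\,d\mu(\lambda,k).
\end{equation}
By Cauchy--Schwarz and \eqref{sigma},
$|\mu|\{\sigma\le\Lambda\}\le C\Lambda^{\nu+1}\|F\|_2$. Applying this to every
$\cD^mF$ gives
\begin{equation}\label{mom}
 \int\sigma^N\,d|\mu|<\infty\qquad(N\ge0).
\end{equation}
By \eqref{real}, $W_\mu$ is therefore bounded and smooth for $y\ge0$.

\subsection{Carleman sequences and the wave equation}
If $(M_m)$ is a Carleman sequence, so is $(C^{m+1}M_{m+I})$ for fixed $C$ and
$I$; see \cite[Lemma 3.3(b)]{GT}. The next lemma is a form of the
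Cartan--Gorny inequalities.

\begin{lem}\label{reg}
Let $(M_m)$ be a Carleman sequence and $\delta>0$. There is a sequence
$(b_N)_{N\ge1}$ with
\begin{equation}\label{b}
 N\le b_N\le b_{N+1},\qquad\sum_N1/b_N=\infty,
\end{equation}
such that every smooth $w$ with $|w^{(2m)}|\le M_m$ on $[-2\delta,2\delta]$ for
all $m$ satisfies $|w^{(N)}|\le2M_0b_N^N$ on $[-\delta,\delta]$. If such a $w$
is flat at $0$, it vanishes on $[-\delta,\delta]$.
\end{lem}

\begin{proof}
We may assume $M_0=1$. For $N=2m\ge2$ put $\beta_N=M_m^{1/N}+N(1+1/\delta)$ and
$d=N/(e\beta_N)\le\delta$. Let $|s|\le\delta$, and let $T$ be the Taylor
polynomial of $w(s+\cdot)$ of degree $N-1$. On $[-d,d]$ the remainder is at most
$(\beta_Nd)^N/N!\le1$, so $|T|\le2$ there. Bernstein's growth inequality gives
$|T(\zeta)|\le2e^{N|\zeta|/d}$ on $\C$. By Cauchy's inequalities,
$|w^{(i)}(s)|\le2(e^2\beta_N)^i$ for $i<N$, and this is clear for $i=N$.

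Put $b_i=e^2\min_{N\ge i}\beta_N$. Then
\[
 2^j/b_{2^j}\ge c\min\Big(1,\sum_{2^j\le2m<2^{j+1}}M_m^{-1/2m}\Big),
\]
and \eqref{b} follows by condensation. The last assertion is the
Denjoy--Carleman theorem \cite[Theorem 1.3.8]{H2}.
\end{proof}

We also need Ingham's construction \cite{I}. If $\Theta_0\ge0$ is decreasing and
$\int_1^\infty\Theta_0(t)t^{-1}dt<\infty$, there are even probability densities
$\psi$, supported in arbitrarily small intervals about $0$, such that
\begin{equation}\label{bump}
 |\hat\psi(\sigma)|\le C_\psi e^{-\sigma\Theta_0(\sigma)}\quad(\sigma\ge0),
 \qquad\hat\psi(\sigma)=\int\psi(s)\cos(s\sigma)\,ds.
\end{equation}

In the rest of this subsection $\cD$ is either $\Delta_\He$ or a sublaplacian on
any stratified group. For $F\in C_c^\infty$, the function $\cos(s\sqrt\cD)F$ is
supported within control distance $|s|$ of the support of $F$ \cite{M,BZ}.
Iterating H\"ormander's subelliptic estimate \cite{H1} gives, for balls
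$B'\Subset B$ and any $k,K$, an integer $I$ with
\begin{equation}\label{sub}
 \|g\|_{C^k(B')}\le C\sum_{i\le I}\|\cD^ig\|_{H^{-K}(B)} .
\end{equation}
The operators $\cos(s\sqrt\cD)$ are contractions of $L^2$ commuting with $\cD$.
Hence for each $k$ there is $k'$ such that
\begin{equation}\label{wave}
 \sup_s\|\cos(s\sqrt\cD)F\|_{C^k(B)}\le C\|F\|_{H^{k'}},\qquad F\in C_c^\infty(B).
\end{equation}

\begin{lem}\label{loc}
Let $f\in Q(\cD,\Omega)$ and $x_0\in\Omega$. There are $\delta>0$, a
neighbourhood $V$ of $x_0$, and $F\in C_c^\infty$ equal to $f$ on $V$, such that
$u(s,\cdot)=\cos(s\sqrt\cD)F$ has the following properties.

{\rm(a)} For every $k$, the numbers
$\sup_{|s|\le\delta}\|\partial_s^{2m}u(s,\cdot)\|_{C^k(V)}$ are bounded by a
Carleman sequence.

{\rm(b)} If $f$ is flat at $x\in V$, then so is $u(s,\cdot)$ for
$|s|\le\delta/2$.
\end{lem}

\begin{proof}
Let $B_r$ be the control ball about $x_0$. Choose $\delta$ so that
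$\|\cD^mf\|_{L^1(B_{5\delta})}\le M_m$ with $(M_m)$ a Carleman sequence. Let $K$
be the index $k'$ in \eqref{wave} for $k=0$. For
$\varphi\in C_c^\infty(B_{4\delta})$ with $\|\varphi\|_{H^K}\le1$, put
$w(s)=\int f\cos(s\sqrt\cD)\varphi$, $|s|\le\delta$. Finite propagation speed
allows us to integrate by parts, so $|w^{(2m)}|\le CM_m$. Lemma~\ref{reg} at
$s=0$ gives $\|\cD^mf\|_{H^{-K}(B_{4\delta})}\le Cb_{2m}^{2m}$. By \eqref{sub},
for each $k$ there is $I$ with
\[
 \|\cD^mf\|_{C^k(B_{3\delta})}\le Cb_{2m+2I}^{2m+2I},
\]
and the right side is a Carleman sequence.

Take $\chi\in C_c^\infty(B_{3\delta})$ equal to $1$ on $B_{2\delta}$, and put
$F=\chi f$, $V=B_\delta$. By finite propagation speed,
$\partial_s^{2m}u=(-1)^m\cos(s\sqrt\cD)(\chi\cD^mf)$ on
$[-\delta,\delta]\times V$. Now (a) follows from \eqref{wave}. If $f$ is flat at
$x$, each function $s\mapsto\partial_x^\alpha u(s,x)$ is even, and its
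derivative of order $2m$ at $0$ is $(-1)^m\partial^\alpha\cD^mf(x)=0$. So (b)
follows from Lemma~\ref{reg}.
\end{proof}

\section{Chernoff's theorem on the Heisenberg group}

\subsection{A uniqueness theorem for Laguerre expansions}
Fix $p,q,\kappa$ and $0<a\le1$. Constants may depend on these parameters.

\begin{thm}\label{lag}
Let $\mu$ be a complex measure on $\R^*\times\N$ satisfying \eqref{mom}, and let
$W=W_\mu$. Suppose that, for a sequence $(b_N)$ as in \eqref{b},

{\rm(i)} $|\partial_s^NW|\le Cb_N^N$ for $|s|\le3a$, $0\le y\le a$, $|t|\le2a$
and all $N\ge1$;

{\rm(ii)} $\partial_y^mW(s,0,0)=0$ for $|s|\le a$ and all $m\ge0$.

\noindent Then $W(0,y,0)=0$ for $0\le y\le a$.
\end{thm}

The proof needs two estimates for measures with bounded spectrum. The second one
transfers smallness from the $t$-axis to a complex half-disc in $y$.

\begin{lem}\label{band}
Let $\Lambda\ge1$, and let $\eta$ be a measure of total variation at most $1$
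supported in $\{\sigma\le\Lambda\}$. The entire function $h(y)=W_\eta(0,y,0)$
has the following properties.

{\rm(a)} If $0<y_0\le1$ and $|y-y_0|\le y_0/2$, then
$|h(y)|\le C\Lambda e^{C\Lambda|y-y_0|/\sqrt{y_0}}$.

{\rm(b)} Suppose $0\le A\le\Lambda$ and $|W_\eta(s,0,t)|\le e^{-A}$ for
$|s|\le a$, $|t|\le2a$. Then
\[
 |h^{(m)}(y)|\le(C\Lambda)^{2m}e^{C\Lambda\sqrt{|y|}-A/8}
 \qquad(\Re y\ge0,\ |y|\le a,\ m\ge0).
\]
\end{lem}

\begin{proof}
(a) It suffices to treat $\phi(y)=\ell_k(|\lambda|y)$ with $\sigma\le\Lambda$.
Put $K=\Lambda/\sqrt{y_0}$. If $|\lambda|\ge5K$, then \eqref{cplx} gives
$|\phi|\le1$ on the disc. Otherwise, by \eqref{ode} and $E\le\nu\Lambda^2$, the
vector $(\phi,\phi'/K)$ solves a linear system whose matrix has norm at most
$CK+2\nu/y_0$ on the disc. At $y_0$ this vector has norm at most $2\Lambda$, by
\eqref{real}. Gronwall's inequality gives (a).

(b) We begin with a fact in one variable. Let $g$ be entire with
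$|g(\zeta)|\le e^{L|\Im\zeta|}$, and let $|g|\le e^{-A}$ on $[-a,a]$, where
$0\le A\le L$. Then $|g(\zeta)|\le e^{CL|\zeta|-A/2}$ on $\C$. For $|\zeta|\le a$
this is the two-constants theorem in the upper and lower half-planes, and for
$|\zeta|\ge a$ it is trivial. Hence $|g^{(j)}(0)|\le(CL)^je^{-A/2}$.

Let $U(s,t)=W_\eta(s,0,t)$. By \eqref{sigma},
$|\lambda|\le\Lambda^{2-\kappa}$ on the support of $\eta$. Applying the above
fact first in $s$ and then in $t$, we get
\[
 |\partial_s^j\partial_t^lU(0,t)|\le(C\Lambda)^j(C\Lambda^{2-\kappa})^le^{-A/4}
 \qquad(|t|\le a).
\]
By \eqref{sigma} again,
\[
 U_j(t):=\int(\nu\lambda-E)^je^{i\lambda t}\,d\eta
 =\big(\partial_s^2-\kappa\partial_t^2-i(\nu-p+q)\partial_t\big)^jU(0,t),
\]
and therefore
\begin{equation}\label{Uj}
 |U_j^{(l)}(t)|\le(C\Lambda)^{2j+2l}e^{-A/4}\qquad(|t|\le a).
\end{equation}

We next express $h$ on the imaginary axis through the $U_j$. Equation
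\eqref{ode} says that
$\big(y^\nu e^{-\lambda y}(\phi'+\lambda\phi)\big)'
=(\nu\lambda-E)y^{\nu-1}e^{-\lambda y}\phi$. Two integrations give
\[
 \phi(y)=e^{-\lambda y}+(\nu\lambda-E)\,y\int_0^1\!\!\int_0^1
 e^{\lambda y(2\alpha-\alpha\beta-1)}\phi(\alpha\beta y)\,\beta^{\nu-1}
 \,d\alpha\,d\beta .
\]
Since $|2\alpha-\alpha\beta-1|\le1-\alpha\beta$, iteration of this Volterra
equation yields
\[
 \phi(y)=\sum_{j\ge0}\frac{(\nu\lambda-E)^jy^j}{j!\,(\nu)_j}
 \int_{-1}^1e^{\lambda y\xi}\,d\tau_j(\xi),
\]
where the $\tau_j$ are probability measures on $[-1,1]$ depending only on $j$
and $\nu$. Thus, for real $v$,
\[
 h(iv)=\sum_{j\ge0}\frac{(iv)^j}{j!\,(\nu)_j}\int_{-1}^1U_j(v\xi)\,d\tau_j(\xi).
\]
Leibniz's rule and \eqref{Uj} now give
$|h^{(m)}(iv)|\le(C\Lambda)^{2m}e^{C\Lambda\sqrt{|v|}-A/4}$ for $|v|\le a$.
By \eqref{cplx}, if $C'$ is large, then
$(C\Lambda)^{-2m}e^{-C'\Lambda\sqrt y}h^{(m)}(y)$ is bounded by $1$ in the right
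half-plane and by $e^{-A/4}$ on $[-ia,ia]$. This segment has harmonic measure at
least $1/2$ at points with $|y|\le a$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{lag}]
\emph{Step 1: spectral truncation.}
Given $N\ge1$, take an even smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on
$[-\frac12,\frac12]$, supported in $[-1,1]$, and with $|\chi^{(i)}|\le(CN)^i$
for $i\le N+2$. (Convolve the indicator of $[-\frac34,\frac34]$ with $N+2$
copies of a mollifier of radius $1/(4N+8)$.) Write
$\chi(\sigma)=\int K(v)\cos(v\sigma)\,dv$ with $K$ even. Then $\int K=1$, the
higher moments of $K$ vanish, and $\int|v|^N|K(v)|\,dv\le C^NN!$.

Fix $|s|\le2a$, $0\le y\le a$, $|t|\le2a$. Let $T(v)$ be the Taylor polynomial
of $W(s+v,y,t)$ of degree $N-1$. Then
\[
 |W(s+v,y,t)-T(v)|\le(Cb_N|v|)^N/N!\qquad(v\in\R).
\]
For $|v|\le a$ this follows from (i). For $|v|>a$ we have $X=b_N|v|/a\ge N$, so
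that $W$ and each term of $T$ are bounded by $CX^N/N!$. Replacing $v$ by
$v/\Lambda$ and integrating against $K$, we find a constant $C_0\ge1$ with
\[
 |W-W_{\chi(\sigma/\Lambda)\mu}|\le(C_0b_N/\Lambda)^N .
\]
Put
\[
 \omega_j=\max\Big(0,\ \max_{N\ge1}N\log\frac{2^j}{C_0b_N}\Big)\le2^j .
\]
For $j\ge1$ choose the optimal $N$ and set $\chi_j(\sigma)=\chi(2^{-j}\sigma)$.
Set $\chi_0=0$. Then
\begin{equation}\label{trunc}
 |W-W_{\chi_j\mu}|\le Ce^{-\omega_j}\qquad(|s|\le2a,\ 0\le y\le a,\ |t|\le2a).
\end{equation}

\emph{Step 2: smoothing.}
The sequence $(\omega_j)$ may be very irregular, so we supplement it with a
regular one. Let $\theta_j=2^j/b_{2^j}$, so that $\sum\theta_j=\infty$. For each
$l\ge1$ choose an integer $J_l\ge1$ with
$\sum_{j\le J_l}\min(2^{-l},\theta_j)\ge l$, and define
\[
 \epsilon_j=\sum_{l\ge1}\frac{2^{-l}}{J_l}\,2^{-j/(4J_l)},\qquad
 e_j=\sum_{i>j}\epsilon_{2i},\qquad\gamma_j=2^j\epsilon_j .
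\]
Then $2^{-1/4}\epsilon_j\le\epsilon_{j+1}\le\epsilon_j\le1$ and
$\sum\epsilon_j<\infty$. In particular $\gamma_{j+1}\ge2^{3/4}\gamma_j$. Also
$e_j\ge2^{-l-1}$ for $j\le J_l$, and hence
\begin{equation}\label{div}
 \sum_j\min(e_j,\theta_j)=\infty .
\end{equation}

Apply \eqref{bump} with $\Theta_0=2\epsilon_j$ on $[2^{j-1},2^j)$. We obtain
densities $\psi$, with arbitrarily small support in $[-a,a]$, such that
$|\hat\psi(\sigma)|\le Ce^{-\gamma_j}$ for $\sigma\ge2^{j-1}$. It suffices to
prove, for each such $\psi$, that
\[
 h(y)=\int\psi(s)W(s,y,0)\,ds=W_{\hat\psi\mu}(0,y,0)
\]
vanishes on $[0,a]$. By (ii), $h$ is flat at $0$.

Put $A_j=\max(\omega_j,\gamma_j)$, which is increasing and at most $2^j$. By
\eqref{trunc} and the decay of $\hat\psi$,
\[
 |W_{\hat\psi\mu}-W_{\hat\psi\chi_j\mu}|\le Ce^{-A_j}
 \qquad(|s|\le a,\ 0\le y\le a,\ |t|\le2a).
\]
Let $H_j(y)=W_{\hat\psi\chi_j\mu}(0,y,0)$ and $h_j=H_{j+1}-H_j$. Then $H_0=0$ and
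\begin{equation}\label{approx}
 |h-H_j|\le Ce^{-A_j}\quad\text{on }[0,a].
\end{equation}
Lemma~\ref{band}(b) gives
\begin{equation}\label{hj}
 |h_j^{(m)}(y)|\le C(C2^j)^{2m}e^{C_12^j\sqrt{|y|}-A_j/8}
 \qquad(\Re y\ge0,\ |y|\le a).
\end{equation}
By dominated convergence, $\sum_jh_j^{(m)}(0)=h^{(m)}(0)=0$ for every $m$.

\emph{Step 3: a Borel transform.}
Put $\rho_j=c_1\epsilon_j^2$, where $0<c_1\le a$ and $C_1\sqrt{c_1}\le1/32$. We
claim that
\begin{equation}\label{seed}
 |h(y)|\le Ce^{-\gamma_J/32}\qquad(0<y\le\rho_J/4,\ J\ge1).
\end{equation}
As in Borel summation, we introduce the entire functions of exponential type
\[
 g_j(s)=\sum_{m\ge0}h_j^{(m)}(0)\frac{s^{2m}}{(2m)!}.
\]
For $y>0$ and $s>0$, termwise integration gives
\begin{align}
 h_j(y)&=(4\pi y)^{-1/2}\int_\R e^{-s^2/4y}g_j(s)\,ds,\label{heat}\\
 g_j(s)&=h_j(0)+\frac{s}{2i\sqrt\pi}\int_{\Re\zeta=1/(4\rho_j)}e^{s^2\zeta}
 \Big(h_j\Big(\frac1{4\zeta}\Big)-h_j(0)\Big)\frac{d\zeta}{\sqrt\zeta}.
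 \label{brom}
\end{align}
The same formulas relate $h_j^{(m)}$ to $g_j^{(2m)}$. In \eqref{brom} the point
$1/(4\zeta)$ lies on the circle with diameter $[0,\rho_j]$. On the corresponding
disc $C_12^j\sqrt{|y|}\le\gamma_j/32$. We estimate the difference in
\eqref{brom} by the next derivative, using \eqref{hj}. Since
$4^j\le Ce^{\gamma_j/32}$, we obtain
\begin{equation}\label{gj}
 |g_j^{(2m)}(s)|\le C(C2^j)^{2m}(1+|s|)\,e^{s^2/4\rho_j-A_j/16}\qquad(s\in\R).
\end{equation}
The numbers $S_j=(\rho_j\gamma_j/8)^{1/2}$ increase to infinity. For
$|s|\le S_j$ the exponential in \eqref{gj} is at most $e^{-A_j/32}$. Taking
$N=128m$ in the definition of $\omega_j$, we have for $m\ge1$
\[
 e^{-A_j/32}\le e^{-\gamma_j/64}e^{-\omega_j/64}
 \le e^{-\gamma_j/64}\,(C_0b_{128m}2^{-j})^{2m}.
\]
Hence $g=\sum_jg_j$ converges in $C^\infty(\R)$, and on each compact interval
$|g^{(2m)}|\le(Cb_{128m})^{2m}$ for $m\ge1$. These bounds form a Carleman
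sequence. Moreover $g$ is even and $g^{(2m)}(0)=\sum_jh_j^{(m)}(0)=0$. By
Lemma~\ref{reg}, $g=0$ on $\R$.

Thus $\sum_{j<J}g_j=-\sum_{j\ge J}g_j$. By \eqref{gj}, this function is bounded
by $C(1+|s|)e^{-\gamma_J/32}$ for $|s|\le S_J$, and by
$C(1+|s|)e^{s^2/4\rho_J}$ for all $s$. If $y\le\rho_J/4$ and $|s|\ge S_J$, then
\[
 -\frac{s^2}{4y}+\frac{s^2}{4\rho_J}\le-\frac{s^2}{8y}-\frac{\gamma_J}{32}.
\]
Summing \eqref{heat} over $j<J$ therefore gives
$|H_J(y)|\le Ce^{-\gamma_J/32}$. Together with \eqref{approx}, this proves
\eqref{seed}.

\emph{Step 4: propagation of smallness.}
This step is in the spirit of Beurling's approach to quasi-analyticity by
approximation \cite[Chapter VII]{Ko}. Suppose $h$ does not vanish identically on
$[0,a]$. For large $j$, let $r_j$ be the least $r>0$ with
$|h(r^2)|=\exp(-2^j)$. The sequence $(r_j)$ decreases. We claim that, for large
$j$,
\begin{equation}\label{step}
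 r_{j-1}-r_j\ge c\min(r_j,2^{j-i})\quad\text{whenever } i\le2j
 \text{ and } A_i\ge2^j .
\end{equation}

Put $y_0=r_j^2$ and $d=c_2r_j\min(r_j,2^{j-i})$, with $c_2\le1/2$ a small
constant. On the disc $|y-y_0|\le d$, Lemma~\ref{band}(a) gives
\[
 |H_i|\le C4^j\exp(Cc_22^j)\le\exp(2^{j-1}).
\]
On the radius $[y_0-d,y_0]$ we have $|H_i|\le C\exp(-2^j)$, by \eqref{approx}.
In the disc slit along this radius, the slit has harmonic measure at least $3/4$
at all points of $(y_0,y_0+c_3d]$, where $c_3>0$ is an absolute constant. On
that interval, therefore, $|H_i|\le C\exp(-\frac582^j)$. By \eqref{approx},
$|h|<\exp(-2^{j-1})$ on $[0,y_0+c_3d]\cap[0,a]$. Thus
$r_{j-1}^2\ge r_j^2+c_3d$, and \eqref{step} follows.

We use \eqref{step} twice. Since $\gamma_{2j}\ge c2^{3j/2}$, estimate
\eqref{seed} with $J=2j$ shows that $r_j\ge c\epsilon_{2j}$ for large $j$. Let
$i$ be least with $2^i\ge2^j/\epsilon_{2j}$. For large $j$ we have $i\le2j$, and
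so $\gamma_i\ge2^i\epsilon_{2j}\ge2^j$. Hence $r_{j-1}-r_j\ge c\epsilon_{2j}$,
and summation gives $r_j\ge ce_j$.

Now let $i$ be least with $2^i\ge eC_0b_{2^j}$. Then $\omega_i\ge2^j$ and
$2^{j-i}\ge c\theta_j$. If $i\le2j$, then \eqref{step} gives
$r_{j-1}-r_j\ge c\min(e_j,\theta_j)$. If $i>2j$, then $\theta_j\le C2^{-j}$.
Hence $\sum_j\min(e_j,\theta_j)<\infty$, contrary to \eqref{div}.
\end{proof}

\subsection{Chernoff's theorem for $\cL$ and $\Delta_\He$}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z$ be the set of points of $\Omega$ at which $f$ is flat. It is nonempty
and relatively closed. Let $x_0\in Z$. We show that $Z$ contains a horizontal
disc $\{x_0\cdot(z,0):|z|<r\}$.

By left invariance we may assume $x_0=0$. Take $u,V,\delta$ from
Lemma~\ref{loc}. Choose $a\le\min(1,\delta/6)$ so that $V$ contains
$\{|z|^2\le4a,\ |t|\le2a\}$. For a bigraded harmonic $P$ and $l\ge0$, put
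$W(s,\cdot)=(\partial_t^lu(s,\cdot))_P$. This is of the form \eqref{W}, because
$\partial_t$ commutes with $\cD$. Lemmas~\ref{loc}(a) and \ref{reg} give
hypothesis (i) of Theorem~\ref{lag}. By Lemma~\ref{loc}(b), $W(s,y,0)=O(y^m)$
for all $m$ when $|s|\le a$, which gives (ii).

So all the spherical harmonic coefficients of $\partial_t^lf(\cdot,0)$ vanish
for $|z|^2\le4a$. The number $a$ does not depend on $P$ or $l$. Hence
$\partial_t^lf(z,0)=0$ for all $l$ and $|z|^2\le4a$, and $f$ is flat at every
point of the open disc.

It follows that $Z$ meets each horizontal segment in $\Omega$ in a relatively
open and closed set. By Chow's theorem, any two points of $\Omega$ are joined in
$\Omega$ by a finite chain of horizontal segments. Thus $Z=\Omega$.
\end{proof}

\begin{rem}\label{sharp}
Let $(M_m)$ be log-convex with $\sum M_m^{-1/2m}<\infty$. The Denjoy--Carleman
theorem provides a nonzero even $\psi\in C_c^\infty(\R)$ with
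$|\psi^{(2m)}|\le M_m$. Choose $F\in C_c^\infty(\He^n)$ such that
$f=\int\psi(s)\cos(s\sqrt\cD)F\,ds$ is nonzero. Then $f$ has compact support,
and \eqref{wave} gives $\|\cD^mf\|_p\le CM_m$ for all $m$ and $1\le p\le\infty$.
So the Carleman condition cannot be weakened.
\end{rem}

\begin{rem}
For the elliptic operator $\Delta_\He$, one could also combine Lemma~\ref{loc}
with Lebeau's strong uniqueness theorem for the wave equation \cite{L}. That
theorem does not apply to $\cL$.
\end{rem}

\section{Ingham's theorem on the Heisenberg group}

In this section $\sigma=\sqrt{(2k+n)|\lambda|}$. The reduction to the case
$\Theta(t)\ge ct^{-1/2}$ and the moment estimate follow \cite{I,BGST1,GT}.

\begin{proof}[Proof of Theorem \ref{proj}]
Assume first that $\Theta(t)\ge ct^{-1/2}$ for $t\ge1$. Considering $r\le m^4$
and $r\ge m^4$ separately, we find
\[
 \sup_{r>0}r^{2m}e^{-r\Theta(r)}\le CM_m,\qquad
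 M_m=\big(2m/\Theta(m^4)\big)^{2m}\quad(m\ge1).
\]
This is a Carleman sequence, since $\sum\Theta(m^4)/m=\infty$. By
\eqref{projdecay}, for $z\in V$,
\begin{align*}
 \int_\R\sum_k\sigma^{2m}|f_{k,\lambda}(z)|\,|\lambda|^nd\lambda
 &\le C\sum_k(k+1)^{-2}\int_0^\infty r^{2m+2n+1}e^{-r\Theta(r)}dr\\
 &\le CM_{m+n+2}.
\end{align*}
Applying $\cL^m$ to \eqref{inv} and letting $\tau\to0$, we get on $V\times\R$
\[
 \cL^mf(z,t)=(2\pi)^{-n-1}\int_\R e^{-i\lambda t}\sum_k\sigma^{2m}
 f_{k,\lambda}(z)\,|\lambda|^nd\lambda .
\]
Hence $f$ is smooth there by \eqref{sub}, and $f\in Q(\cL,V\times\R)$. If $f$ is
flat at a point of $V\times\R$, Theorem~\ref{main} shows that $f=0$ on
$V\times\R$.

By Fourier uniqueness in $t$, it follows that
$\sum_k\sigma^{2m}f_{k,\lambda}(z)=0$ for all $m$, $\lambda\neq0$ and $z\in V$.
So the function $s\mapsto\sum_k\cos(s\sigma)f_{k,\lambda}(z)$ is flat at $0$.
Its derivative of order $2m$ is bounded by $C_\lambda M_{m+n+1}$, so it vanishes
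on $\R$ by Lemma~\ref{reg}. The frequencies are distinct, and thus every
$f_{k,\lambda}$ vanishes on $V$. By analyticity it vanishes on $\C^n$, and
\eqref{inv} gives $f=0$.

For general $\Theta$, take $\psi$ as in \eqref{bump} with
$\Theta_0(t)=(1+t)^{-1/2}$. By finite propagation speed, the convolution kernels
$K_\tau$ of $\hat\psi(\tau\sqrt\cL)$ are the dilates of one compactly supported
integrable function. They form an approximate identity as $\tau\to0$. Since
$(f*K_\tau)_{k,\lambda}=\hat\psi(\tau\sigma)f_{k,\lambda}$, the function
$f*K_\tau$ satisfies \eqref{projdecay} with $\Theta(t)+\tau\Theta_0(\tau t)$ in
place of $\Theta(t)$. For small $\tau$ it vanishes on a nonempty open subset of
$V\times\R$, so it is zero by the first case. Letting $\tau\to0$ gives $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ingham}]
By \eqref{decay}, $\|\hat f(\lambda)P_k(\lambda)\|\le Ce^{-\sigma\Theta(\sigma)}$.
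The rank of $P_k(\lambda)$ is at most $C(k+1)^{n-1}$, so \eqref{fk} gives
\eqref{projdecay} on every ball $V$. Now apply Theorem~\ref{proj}.
\end{proof}

\section{Stratified groups}

\subsection{Vanishing on an open set}
We combine Lemma~\ref{loc} with the argument that Bony \cite{Bo} used for
harmonic functions; see also \cite{BZ}.

\begin{proof}[Proof of Theorem \ref{carnot}{\rm(a)}]
Write $\cL=-\sum X_j^2$ in exponential coordinates, and let $S$ be the support
of $f$ in $\Omega$. Suppose that an open Euclidean ball in $\Omega\setminus S$
has a point $x_0\in S$ on its boundary, with normal $\xi$ there. By
Lemma~\ref{loc}(b), the solution $u$ of $(\partial_s^2+\cL)u=0$ vanishes on
$(-\delta/2,\delta/2)\times(V\setminus S)$, while $(0,x_0)$ lies in its support.
By Holmgren's theorem, $(0,\xi)$ is characteristic. That is,
$\langle X_j(x_0),\xi\rangle=0$ for every $j$.

A smooth vector field orthogonal to all such normals has a flow that preserves
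$S$ \cite[Th\'eor\`eme 2.1]{Bo}. By Chow's theorem, $S$ is empty or equal to
$\Omega$. The hypothesis excludes the latter.
\end{proof}

\subsection{A flat harmonic function}
Superposing dilates of a solution of a nonlinear eigenvalue problem is a
familiar way to disprove analytic hypoellipticity; see \cite{Ch}. We shall need
a solution that decays on two different lines through the origin. The
superposition can then be taken over the boundary of a sector, where all moments
vanish as in Stieltjes's examples. Put $\omega=e^{i\pi/3}$.

\begin{lem}\label{twolines}
For every sufficiently large $R>0$ there are real $\alpha,\beta$ and an entire
function $\phi$ with $\phi(0)=1$ such that
\begin{equation}\label{ode2}
 \phi''(x)=\big(R^2x^4(x^6-1)^2-6R(\alpha\bar\omega+\beta\omega x^2)\big)\phi(x),
\end{equation}
and such that $\phi$ and each of its derivatives are bounded on
$\R\cup\omega\R$.
\end{lem}

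\begin{proof}
Let $\phi$ solve \eqref{ode2} with $\phi(0)=1$, $\phi'(0)=0$. It is even. For
real $\alpha,\beta$, the functions $\phi(\omega x)$ and $\overline{\phi(x)}$ of
$x\in\R$ solve the same initial value problem, so they coincide. Equation
\eqref{ode2} has a recessive solution at $+\infty$, which decays rapidly with
all its derivatives and depends holomorphically on $(\alpha,\beta)$
\cite[Chapter 2]{Si}. It suffices to find real $\alpha,\beta$ for which $\phi$
is a multiple of this solution.

The map $(\alpha,\beta)\mapsto E=\alpha\bar\omega+\beta\omega$ is a real linear
isomorphism of $\R^2$ onto $\C$. Let $E$ range over the disc
$D=\{|E-1|\le1/4\}$, so that $\alpha,\beta\in[1/2,2]$. In the variable
$\xi=\sqrt{6R}\,(x-1)$, equation \eqref{ode2} on $x\ge0$ becomes $v''=q_Rv$ on
$[-\sqrt{6R},\infty)$, where
\[
 q_R=\tfrac R6x^4(x^6-1)^2-\alpha\bar\omega-\beta\omega x^2 .
\]
As $R\to\infty$, $q_R\to\xi^2-E$ locally uniformly in $\xi$ and uniformly on
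$D$. Moreover
\[
 \Re(\bar\omega q_R)=\tfrac R{12}x^4(x^6-1)^2+\tfrac\alpha2-\beta x^2\ge\tfrac18
 \qquad(x\ge0,\ |\xi|\ge L:=48).
\]
This is clear for $x\le1/4$. For $x\ge1/4$ the first term is at least
$\xi^2x^4/72\ge2x^2$.

Let $v_-$ be a nonzero solution with $v_-'(-\sqrt{6R})=0$, and let $v_+$ be a
nonzero recessive solution. Put $I_-=[-\sqrt{6R},-L]$ and $I_+=[L,\infty)$.
Multiplying the equation by $\bar\omega\bar v_\pm$ and integrating by parts, we
get
\begin{equation}\label{energy}
 \int_{I_\pm}\big(\tfrac12|v_\pm'|^2+\tfrac18|v_\pm|^2\big)\,d\xi
 \le|v_\pm(\pm L)\,v_\pm'(\pm L)| .
\end{equation}
So we may normalise $v_\pm'(\pm L)=1$. The Wronskian $w_R(E)$ of $v_-$ and $v_+$
is then continuous on $D$. By \eqref{energy} and the Sobolev inequality,
$v_\pm(\pm L)$ and $\|v_\pm\|_{L^2(I_\pm)}$ are bounded uniformly in $E\in D$
and large $R$.

Consequently, along any sequence $R\to\infty$, $E_R\to E$, a subsequence of
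$v_\pm$ converges locally in $C^1$. The limit solves $v''=(\xi^2-E)v$, is square
integrable at $\pm\infty$, and satisfies $v'(\pm L)=1$. These conditions
determine it: it is a normalised parabolic cylinder function, holomorphic in
$E$. Hence $w_R$ converges uniformly on $D$ to a holomorphic function whose
zeros are the eigenvalues of $-d^2/d\xi^2+\xi^2$ in $D$. The only such
eigenvalue is $E=1$. For large $R$ the function $w_R$ therefore has positive
winding number on $\partial D$, so it has a zero in $D$. At this zero $\phi$ is
recessive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{carnot}{\rm(b)}]
On $\R^5$, with coordinates $(x,y_1,y_2,y_3,y_4)$, consider
\[
 X_0=\partial_x,\qquad X_1=\partial_{y_1},\qquad X_2=x\,\partial_{y_2},\qquad
 X_3=x^2\partial_{y_3}+x^8\partial_{y_4}.
\]
Take $R,\alpha,\beta,\phi$ from Lemma~\ref{twolines}, and choose $a_1,a_2\in\C$
with $a_1^2=6R\alpha\bar\omega$ and $a_2^2=6R\beta\omega$. For $\lambda\in\C$
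put
\[
 U_\lambda=\phi(\lambda x)\exp\big(a_1\lambda y_1+a_2\lambda^2y_2
 +iR(\lambda^9y_4-\lambda^3y_3)\big).
\]
Equation \eqref{ode2} gives $\sum X_j^2U_\lambda=0$. Let $\Gamma$ be the
oriented boundary of the sector $0\le\arg\lambda\le\pi/3$, and define
\[
 u=\int_\Gamma U_\lambda\,\Psi(\lambda)\,d\lambda,\qquad
 \Psi(\lambda)=\exp\big(-(e^{-i\pi/6}\lambda)^{5/2}\big).
\]
Throughout the sector, $|\Psi(\lambda)|\le\exp(-|\lambda|^{5/2}\cos\frac{5\pi}{12})$.
For $\lambda\in\Gamma$, the numbers $\lambda^3$ and $\lambda^9$ are real and
$\lambda x\in\R\cup\omega\R$. Hence each derivative of $U_\lambda$ is
$O(e^{C|\lambda|^2})$ on $\Gamma$, locally uniformly on $\R^5$. It follows that
$u\in C^\infty(\R^5)$ and $\sum X_j^2u=0$.

Each derivative of $U_\lambda$ at the origin is a polynomial in $\lambda$. By
Cauchy's theorem, $u$ is flat at the origin. On the other hand,
$\lambda\mapsto\lambda^3$ maps $\Gamma$ bijectively onto $\R$. So
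\[
 u(0,0,0,y_3,0)=\int_\Gamma e^{-iR\lambda^3y_3}\Psi(\lambda)\,d\lambda
\]
is the Fourier transform of a nonzero integrable function, and $u\ne0$.

It remains to pass to a group. The Lie algebra generated by the $X_j$ has the
basis
\[
 X_0,\quad X_1,\quad X_2,\quad [X_0,X_2],\quad
 (\operatorname{ad}X_0)^iX_3\quad(0\le i\le8).
\]
Each $X_j$ is homogeneous of degree one for the dilations with weights
$(1,1,2,3,9)$. So this algebra is stratified, of step $9$ and dimension $13$.
Its vector fields are complete and span $\R^5$ at every point. The corresponding
simply connected group $G$ thus acts transitively on $\R^5$ on the right. The
orbit map $\Pi(g)=0\cdot g$ is smooth and onto, and it carries the left
invariant field $\widetilde X_j$ to $X_j$. Then $\cL=-\sum\widetilde X_j^2$ and
$f=u\circ\Pi$ have the required properties.
\end{proof}

\begin{rem}
By Liouville's theorem the function just constructed is unbounded, and it lies in
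no $L^p(G)$. So it does not decide whether Theorem~\ref{chernoff}, with its
global $L^2$ hypothesis, holds on every stratified group. We leave that question
open, as well as that of the least step in which Theorem~\ref{carnot}(b) can
occur.
\end{rem}

\end{document}
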